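\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\title{\bf Stability of Hilbert functions under perturbations of matrices and ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when all small perturbations of the equations preserve the associated graded ring, or the Hilbert function, of a quotient of a Noetherian local ring. This happens if and only if the first Koszul homology of the equations is torsion with respect to the ideal defining the filtration. It is the full converse to the theorems of Ma--Quy--Smirnov and Quy--Trung on the perturbation problem of Srinivas and Trivedi, and it holds in any characteristic and for any residue field. When stability fails, we find the exact degree in which the Hilbert--Samuel polynomial can change.

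The criterion is proved for all modules whose presentation depends polynomially on the perturbed elements. It gives necessary and sufficient conditions for the stability of the determinantal ideals of an arbitrary matrix, and of each power of its ideal of maximal minors. If all powers are stable and the ring has no torsion, one order of perturbation preserves the associated graded ring of the whole Rees algebra. An example shows that one order need not preserve the initial ideals of all powers, in contrast to the known case of linear matrices.
\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and $J\subset\m$ an ideal, with $J^l=R$ for $l\le 0$. For a finite $R$-module $E$ and a submodule $V$ we write
\[
\gr(E)=\bigoplus_{l\ge0}J^lE/J^{l+1}E,\qquad
\ini(V)=\bigoplus_{l\ge0}\big((V\cap J^lE)+J^{l+1}E\big)/J^{l+1}E ,
\]
so that $\gr(E/V)=\gr(E)/\ini(V)$. The elements of $E$ killed by a power of $J$ form a submodule $\Gamma(E)$, and $E$ is {\it $J$-torsion} if $E=\Gamma(E)$.

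Let $S=R[X_1,\ldots,X_s]$ and let $M=S^p/U$ be a finite $S$-module. For $a\in R^s$ put
\[
F=R^p,\qquad U_a=\{u(a)\mid u\in U\}\subset F,\qquad M_a=F/U_a .
\]
A property holds for $b$ {\it near} $a$ if there is an $N$ such that it holds for all $b\in a+J^NR^s$. We call $M$ {\it stable at $a$} if $\ini(U_b)=\ini(U_a)$ for $b$ near $a$. If $J$ is $\m$-primary, we write $h_a(l)=\ell(M_a/J^lM_a)$ for the Hilbert--Samuel function and $P_a$ for its polynomial. There are two main examples.
\begin{itemize}
\item For $U=\langle X_1,\ldots,X_s\rangle\subset S$ and $a=(f_1,\ldots,f_s)$ we have $M_a=R/\langle f_1,\ldots,f_s\rangle$. If $M$ is stable at $a$, we call the sequence $f_1,\ldots,f_s$ {\it stable}.
\item Let $X$ be an $m\times n$ matrix of variables, $m\le n$, and let $I_t$ denote the ideal of $t\times t$ minors. For $U=I_t(X)^r$ and a matrix $A$ over $R$ we have $M_A=R/I_t(A)^r$. If $M$ is stable at $A$, we call $I_t(A)^r$ {\it stable}. Here it is the entries of $A$ that are perturbed.
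\end{itemize}

Perturbations of complexes were studied by Eisenbud \cite{Ei74}, and later by Conrad and de Jong \cite{CJ02}. The problem of when Hilbert functions survive small perturbations is due to Srinivas and Trivedi \cite{ST96}. A sequence $f_1,\ldots,f_s$ is called {\it $J$-filter regular} if each $f_i$ lies in no associated prime $\p\not\supset J$ of $R/\langle f_1,\ldots,f_{i-1}\rangle$. The following was proved by Quy and N.~V.~Trung. For $J=\m$ its first part is due to Ma, Quy and Smirnov \cite{MQS20}.

\begin{Theorem}[\cite{QT23}]\label{known}
\begin{enumerate}
\item A $J$-filter regular sequence is stable.
\item If $f_1,\ldots,f_i$ is stable for every $i\le s$, then $f_1,\ldots,f_s$ is $J$-filter regular.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem \ref{known} leaves open which sequences are stable, since stability does not pass to initial segments. For instance $x^2,xy,y^2$ in $k[[x,y]]$ is stable for $J=\m$, but it is not filter regular. For improved bounds in the filter regular case, and a version for modules, see \cite{Tr26b} and the references there.
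\end{Remark}

Our answer is in terms of the first Koszul homology
\[
T_a:=H_1(X_1-a_1,\ldots,X_s-a_s;\,M)=\Tor_1^S\big(M,S/\langle X-a\rangle\big),
\]
which is a finite $R$-module.

\begin{Theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $M$ is stable at $a$.
\item For $b$ near $a$, the $R$-modules $\gr(M_b)_l$ and $\gr(M_a)_l$ are isomorphic for all $l$.
\item $T_a$ is $J$-torsion.
\end{enumerate}
If $J$ is $\m$-primary, they are also equivalent to $P_b=P_a$ for $b$ near $a$. More precisely, for $b$ near $a$ we then have
\[
0\le h_a(l)-h_b(l)\le \ell(T_a/J^lT_a)\qquad\text{for all } l,
\]
and if $\dim T_a>0$, then for every $N$ there is $b\in a+J^NR^s$ with $\deg(P_a-P_b)=\dim T_a$.
\end{Theorem}

Thus, for $\delta\ge1$, the terms of degree at least $\delta$ of the Hilbert--Samuel polynomial are constant near $a$ exactly when $\dim T_a<\delta$. For sequences we obtain:

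\begin{Theorem}\label{sequences}
For $f_1,\ldots,f_s\in\m$ and $I=\langle f_1,\ldots,f_s\rangle$ the following are equivalent:
\begin{enumerate}
\item $f_1,\ldots,f_s$ is stable.
\item $f_1,\ldots,f_s$ is a regular sequence in $R_\p$ for every prime $\p\supset I$ with $\p\not\supset J$.
\item $I$ can be generated by a $J$-filter regular sequence of length $s$.
\end{enumerate}
\end{Theorem}

For matrices, Greuel and Pham \cite{GP19} proved that a finitely determined matrix over $k[[x_1,\ldots,x_d]]$, with $k$ infinite, has determinantal ideals of maximal height. Van Duc Trung \cite{Tr26a} asked when a single order of perturbation preserves the initial ideals of all powers of $I_m(A)$. He answered this for matrices of linear forms with $\height I_m(A)=n-m+1$: the height conditions in part 2 below, taken for $r=m$, are necessary and sufficient. He also showed that for such matrices the conditions for $r$ suffice for the first $r$ powers. We treat each power of an arbitrary matrix.

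\begin{Theorem}\label{matrices}
Let $A$ be an $m\times n$ matrix with entries in $\m$, and let $1\le t\le m\le n$ and $r\ge1$.
\begin{enumerate}
\item $I_t(A)$ is stable iff $\depth R_\p\ge(m-t+1)(n-t+1)$ for all primes $\p\supset I_t(A)$ with $\p\not\supset J$.
\item $I_m(A)^r$ is stable iff for $j=1,\ldots,m$ and all primes $\p\supset I_j(A)$ with $\p\not\supset J$ we have
\[
\depth R_\p\ge 1+(n-m)\min\{r,\,m-j+1\}.
\]
In particular, all powers of $I_m(A)$ are stable iff the $m$-th power is stable.
\end{enumerate}
If $R$ is Cohen--Macaulay and $J=\m$, each condition says that the height of the ideal of minors is at least the minimum of $\dim R$ and the given bound.
\end{Theorem}

The order of perturbation in part 2 may depend on $r$. The next result shows how far it can be made uniform.

\begin{Theorem}\label{uniform}
Let $I=I_m(A)$, and write $I'=I_m(A')$ for a second matrix $A'$.
\begin{enumerate}
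\item Assume that $I^m$ is stable and that $J$ contains a nonzerodivisor. Then for $A'$ near $A$ there is an isomorphism of bigraded algebras
\[
\bigoplus_{l,r\ge0}J^lI'^r/J^{l+1}I'^r\;\cong\;\bigoplus_{l,r\ge0}J^lI^r/J^{l+1}I^r .
\]
\item Let $R=k[[x_1,\ldots,x_d]]$ with $k$ a field and $d\ge1$, let $J=\m$, and assume that the maximal minors of $A$ are forms of one degree. Then $I^m$ is stable iff for $A'$ near $A$ we have $\ini(I'^r)=\ini(I^r)$ for all $r$ simultaneously.
\item Without the assumption on the minors, statement 2 fails for a $1\times2$ matrix over $k[[x,y,z]]$, for every field $k$ of characteristic $\ne2$.
\end{enumerate}
\end{Theorem}

\begin{Problem}
By part 3, the height conditions do not answer the question of \cite{Tr26a} for inhomogeneous matrices. We do not know a simple description of all matrices for which one order preserves the initial ideals of all powers.
\end{Problem}

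Section \ref{necessary} contains the main new step, which turns Koszul homology into new initial forms by means of explicit perturbations. Section \ref{criterion} completes the proof of Theorem \ref{main}. Section \ref{applications} applies it to sequences and matrices.

\section{A necessary stability criterion by Koszul homology}\label{necessary}

We begin with two standard facts.

\begin{Lemma}\label{semi}
For all large $N$ and all $b\in a+J^NR^s$ we have $\ini(U_a)\subset\ini(U_b)$, with equality in degrees less than $N$.
\end{Lemma}

\begin{proof}
We have $u(b)-u(a)\in J^NF$ for all $u\in U$. This gives the equality in degrees less than $N$. The module $\ini(U_a)$ is finitely generated, so for large $N$ it is generated in these degrees.
\end{proof}

For $b$ near $a$ there is therefore a surjection $\gr(M_a)\to\gr(M_b)$. We denote its kernel by
\[
D_b=\ini(U_b)/\ini(U_a)\subset G:=\gr(M_a).
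\]
Stability means that $D_b=0$ for $b$ near $a$. If $J$ is $\m$-primary, then
\begin{equation}\label{defect}
h_a(l)-h_b(l)=\sum_{j<l}\ell\big((D_b)_j\big).\tag{2.1}
\end{equation}

\begin{Lemma}\label{superficial}
There are integers $c,\delta\ge1$ and an element $g\in J^\delta$ such that multiplication by the class $g^*\in\gr(R)_\delta$ is injective on $G_l$ for all $l\ge c$.
\end{Lemma}

\begin{proof}
By homogeneous prime avoidance, there is a homogeneous element $g^*$ of positive degree outside all those associated primes of $G$ that do not contain $\gr(R)_+$. The finite module $0:_Gg^*$ is killed by a power of $\gr(R)_+$, so it vanishes in large degrees.
\end{proof}

We fix $g$, $\delta$ and $c$. As in \cite{GP19}, the necessary condition is found by testing with pure powers of high order. Here no generic choice is involved, so the residue field plays no role.

\begin{Theorem}\label{construction}
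Let $\p\in\Supp T_a$ with $\p\not\supset J$. Then there is $\beta\in R^s$ such that $b=a+g^k\beta$ satisfies $D_b\ne0$ for all large $k$. If $J$ is $\m$-primary, then moreover $\deg(P_a-P_b)\ge\dim R/\p$.
\end{Theorem}

\begin{proof}
After a translation of the variables we may assume $a=0$.

{\it Step 1: a relation that obstructs stability.} Consider the natural surjection
\[
M_a[X]\longrightarrow\bigoplus_{e\ge0}\langle X\rangle^eM/\langle X\rangle^{e+1}M .
\]
Suppose it were injective after localization at $\p$, and let $P=\p S+\langle X\rangle$. Then $X_1,\ldots,X_s$ would be quasi-regular on $M_P$, hence regular by \cite[Theorem 16.3]{Ma86}. This gives $(T_a)_\p=H_1(X;M_P)=0$, a contradiction.

The kernel in degree $e$ consists of the classes of the degree $e$ parts of the elements of $U\cap\langle X\rangle^eS^p$. Hence there is an element
\[
w=w_e+w_{e+1}+\cdots\in U,\qquad w_i\in F[X]\text{ homogeneous of degree } i,
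\]
such that $w_e$ has nonzero image in $(M_a)_\p[X]$.

{\it Step 2: the choice of $\beta$.} Take $x\in J\smallsetminus\p$. For $i<j$ the element $x^i-x^j=x^i(1-x^{j-i})$ is a unit of $R_\p$. Apply Vandermonde's determinant in one variable at a time. It shows that a nonzero polynomial with coefficients in an $R_\p$-module cannot vanish on all of $\{1,x,x^2,\ldots\}^s$. So there is $\beta\in R^s$ such that the class $v\in M_a$ of $w_e(\beta)$ is nonzero in $(M_a)_\p$.

{\it Step 3: new initial forms.} We claim that for large $k$ and $b=g^k\beta$,
\begin{equation}\label{inclusion}
(g^*)^{ke}\cdot\ini(Rv)\subset D_b .\tag{2.2}
\end{equation}
Let $z\in R$ with $zv\in J^lM_a$. Choose $y\in J^lF$ and $u\in U$ with $z\,w_e(\beta)=y+u(0)$. We have
\[
w(b)\in g^{ke}\big(w_e(\beta)+g^kF\big),\qquad u(b)\in u(0)+g^kF .
\]
Therefore $U_b$ contains the element
\[
z\,w(b)-g^{ke}u(b)\in g^{ke}\big(y+g^kF\big).
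\]
If $k\delta>l$, this element lies in $J^{ke\delta+l}F$. Its class in $G_{ke\delta+l}$ is $(g^*)^{ke}$ times the class of $zv$ in $G_l$. Finitely many classes of elements $zv$ generate $\ini(Rv)$, so \eqref{inclusion} follows.

{\it Step 4: conclusion.} The module $\ini(Rv)$ is nonzero in infinitely many degrees. Otherwise $Rv\cap J^lM_a$ would be constant for large $l$, hence zero by Krull's intersection theorem. Then $J^lv=0$, contrary to Step 2. Now Lemma \ref{superficial} and \eqref{inclusion} give $D_b\ne0$.

If $J$ is $\m$-primary, the same two facts and \eqref{defect} give
\[
h_a(l+ke\delta)-h_b(l+ke\delta)\ \ge\sum_{c\le j<l}\ell\big(\ini(Rv)_j\big).
\]
For $l\ge c$ the right-hand side differs by a constant from $\ell\big(Rv/(Rv\cap J^lM_a)\big)$. By the Artin--Rees lemma, this length is eventually a polynomial in $l$ of degree $\dim Rv\ge\dim R/\p$.
\end{proof}

\begin{Example}
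The degree $e$ in Step 1 can be arbitrarily large, so first order deformations do not detect instability. Let $R=K[[x,y]]/\langle x^e\rangle$ with $K$ a field and $e\ge2$, let $J=\m$, and consider the sequence $f_1=x$. Then $\langle x\rangle^i/\langle x\rangle^{i+1}$ is free of rank one over $R/\langle x\rangle$ for all $i<e$. Yet $R/\langle x+y^k\rangle\cong K[[y]]/\langle y^{ke}\rangle$.
\end{Example}

\section{A stability criterion for modules}\label{criterion}

Choose an exact sequence $S^{p_2}\xrightarrow{\Psi}S^{p_1}\xrightarrow{\Phi}S^p\to M\to0$. Substituting $a$ for $X$ gives a complex
\[
F_2\xrightarrow{\ \psi\ }F_1\xrightarrow{\ \varphi\ }F
\]
of free $R$-modules, with $\im\varphi=U_a$ and $\ker\varphi/\im\psi=T_a$. Substituting $b\in a+J^NR^s$ gives maps $\psi'\equiv\psi$ and $\varphi'\equiv\varphi$ modulo $J^N$, with $\varphi'\psi'=0$. By the Artin--Rees lemma we may enlarge $c$ so that
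\begin{equation}\label{AR}
\im\varphi\cap J^lF\subset\varphi(J^{l-c}F_1)\qquad\text{for all } l.\tag{3.1}
\end{equation}

The sufficiency of our criterion is close to Theorem \ref{known}.1 and to its module version \cite[Corollary 3.4]{Tr26b}. We include a short direct proof. It uses the successive approximation of \cite{Ei74} and \cite{CJ02}, and then shows that new initial forms are torsion, as is done for linear matrices in \cite[Lemma 2.6]{Tr26a}.

\begin{Proposition}\label{sufficient}
If $T_a$ is $J$-torsion, then $M$ is stable at $a$.
\end{Proposition}

\begin{proof}
A power of $J$ multiplies $\ker\varphi$ into $\im\psi$. By the Artin--Rees lemma we may therefore enlarge $c$ so that
\begin{equation}\label{AR2}
\ker\varphi\cap J^jF_1\subset\psi(J^{j-c}F_2)\qquad\text{for all } j\ge c.\tag{3.2}
\end{equation}
Let $N>c$ be as in Lemma \ref{semi}, and let $b\in a+J^NR^s$.

{\bf Claim:} If $u\in J^cF_1$ and $\varphi'(u)\in J^lF$, then $\varphi'(u)\in U_a+J^{l+1}F$.

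Suppose that $u\in J^jF_1$ with $j\ge c$. If $j+N>l$, then $\varphi'(u)-\varphi(u)\in J^{l+1}F$ and we are done. Otherwise $\varphi(u)\in J^{j+N}F$. By \eqref{AR} we can write $u=u_1+u_2$ with $u_1\in\ker\varphi\cap J^jF_1$ and $u_2\in J^{j+1}F_1$. By \eqref{AR2} we have $u_1=\psi(v)$ with $v\in J^{j-c}F_2$. Then
\[
u-\psi'(v)=u_2+(\psi-\psi')(v)\in J^{j+1}F_1
\]
has the same image as $u$ under $\varphi'$. After finitely many such replacements we reach $j+N>l$. This proves the claim.

Now let $\xi\in(D_b)_l$ be the class of an element $\varphi'(u)\in J^lF$. The claim, applied to $g^cu$ and $l+c\delta$, gives $(g^*)^c\xi=0$. For $l\ge c$ this implies $\xi=0$ by Lemma \ref{superficial}. For $l<c$ we have $\xi=0$ by Lemma \ref{semi}.
\end{proof}

\begin{Proposition}\label{bound}
Let $J$ be $\m$-primary. For all large $N$, all $b\in a+J^NR^s$ and all $l$,
\[
0\le h_a(l)-h_b(l)\le\ell(T_a/J^{l-N}T_a).
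\]
\end{Proposition}

\begin{proof}
Take $N\ge c$ so large that Lemma \ref{semi} applies both to $U$ and to $\im\Psi$. The first inequality follows from \eqref{defect}.

Put $Z=\varphi^{-1}(J^lF)$ and $Z'=\varphi'^{-1}(J^lF)$. Consider the exact sequence
\[
0\to Z/J^lF_1\to F_1/J^lF_1\to F/J^lF\to M_a/J^lM_a\to0
\]
and its analogue for $b$. They give
\[
h_a(l)-h_b(l)=\sum_{j<l}\Big(\ell\big(\ini(Z)_j\big)-\ell\big(\ini(Z')_j\big)\Big).
\]
For $j\ge l-N$ we have $Z\cap J^jF_1=Z'\cap J^jF_1$, so these terms vanish.

Let $j<l-N$. By \eqref{AR} we have $\ker\varphi\subset Z\subset\ker\varphi+J^{l-c}F_1$, hence $\ini(Z)_j=\ini(\ker\varphi)_j$. We also have $\ini(Z')\supset\ini(\im\psi')\supset\ini(\im\psi)$. So the sum is at most the length of
\[
(\ker\varphi+J^{l-N}F_1)\big/(\im\psi+J^{l-N}F_1),
\]
which is a quotient of $T_a/J^{l-N}T_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
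The implication $1\Rightarrow2$ is clear. A surjection between isomorphic finite $R$-modules is bijective, so Lemma \ref{semi} gives $2\Rightarrow1$. Theorem \ref{construction} gives $1\Rightarrow3$, and Proposition \ref{sufficient} gives $3\Rightarrow1$.

Let $J$ be $\m$-primary. The inequalities follow from Proposition \ref{bound}, and they imply $\deg(P_a-P_b)\le\dim T_a$ for $b$ near $a$. If $\dim T_a>0$, Theorem \ref{construction}, applied to a prime $\p\in\Supp T_a$ with $\dim R/\p=\dim T_a$, shows that equality is attained. In particular, if $P_b=P_a$ for $b$ near $a$, then condition 3 holds. The converse is clear from condition 1.
\end{proof}

For Rees algebras we need that stability persists modulo torsion. For related results on local cohomology in the filter regular case, see \cite[Theorem B]{Tr26b}.

\begin{Proposition}\label{torsion}
If $M$ is stable at $a$, then for $b$ near $a$ we have $\gr\big(M_b/\Gamma(M_b)\big)=\gr\big(M_a/\Gamma(M_a)\big)$ as quotients of $\gr(F)$.
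\end{Proposition}

\begin{proof}
For $b$ near $a$ we have $\gr(M_b)=G$. So $g$ raises the $J$-adic order of each nonzero element of $J^cM_b$ by exactly $\delta$. With $\gamma=g^c$ it follows that
\[
\Gamma(M_b)\cap J^cM_b=0,\qquad \Gamma(M_b)=0:_{M_b}\gamma .
\]
Thus $\ini(\Gamma(M_b))$ lives in degrees less than $c$. It suffices to show that the image of $\Gamma(M_b)$ in $M_b/J^cM_b=M_a/J^cM_a$ does not depend on $b$.

We first check that $M/\gamma M$ is stable at $a$. Let $\p\not\supset J$, put $P=\p S+\langle X-a\rangle$, and assume $(M/\gamma M)_P\ne0$. By Theorem \ref{main} the sequence $X-a$ is regular on $M_P$. Moreover $\gamma$ is a nonzerodivisor on $(M_a)_\p$. Regular sequences in a Noetherian local ring can be permuted, so $X-a$ is regular on $(M/\gamma M)_P$. Theorem \ref{main} now gives the stability of $M/\gamma M$. Hence $\ini(\gamma M_b)=\ini(\gamma M_a)$ in $G$ for $b$ near $a$.

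By the Artin--Rees lemma there is $\nu\ge c+c\delta$ with $\gamma M_a\cap J^\nu M_a\subset\gamma J^cM_a$. Then
\[
\ini(\gamma M_b)_l=\ini(\gamma M_a)_l=(g^*)^c\,G_{l-c\delta}\qquad\text{for } l\ge\nu .
\]
So $\gamma M_b\cap J^lM_b\subset\gamma J^cM_b+(\gamma M_b\cap J^{l+1}M_b)$ for $l\ge\nu$. Iteration and Krull's intersection theorem give $\gamma M_b\cap J^\nu M_b\subset\gamma J^cM_b$. Therefore
\[
\Gamma(M_b)+J^cM_b=(J^\nu M_b:_{M_b}\gamma)+J^cM_b .
\]
The right-hand side is determined by $M_b/J^\nu M_b$, which equals $M_a/J^\nu M_a$ for $b$ near $a$.
\end{proof}

\section{Sequences and determinantal ideals}\label{applications}

\begin{proof}[Proof of Theorem \ref{sequences}]
Here $T_a=H_1(f_1,\ldots,f_s;R)$, so $1\Leftrightarrow2$ follows from Theorem \ref{main}. If 3 holds, then $I_\p$ has grade $s$ for every $\p$ as in 2. Any $s$ generators of $I_\p$ then form a regular sequence, which gives 2.

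Assume 2. Suppose that $i\le s$ and $I=\langle f'_1,\ldots,f'_{i-1},f_i,\ldots,f_s\rangle$, where $f'_1,\ldots,f'_{i-1}$ is $J$-filter regular. Let $\p\not\supset J$ be an associated prime of $R/\langle f'_1,\ldots,f'_{i-1}\rangle$. Then $\depth R_\p=i-1<s$. So $\p$ does not contain $I$, and hence does not contain $\langle f_i,\ldots,f_s\rangle$. By prime avoidance for cosets \cite[Theorem 124]{Ka74}, some $f'_i\in f_i+\langle f_{i+1},\ldots,f_s\rangle$ lies outside all these primes. Induction on $i$ gives 3.
\end{proof}

Let $B=\Z[X]$. A point $a\in R^s$ defines a homomorphism $B\to R$. For a prime $\p$ of $R$ we denote by $\q$ its preimage in $B$. The use of the acyclicity lemma below follows \cite[Proposition 3.2]{Tr26a}.

\begin{Lemma}\label{depth}
Let $Q$ be a finite $B$-module that is flat over $\Z$. Then $M=R\otimes_\Z Q$ is stable at $a$ iff
\[
\depth R_\p\ge\pd_{B_\q}Q_\q\qquad\text{for all primes }\p\not\supset J .
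\]
In this case $\Tor_i^B(Q,R)$ is $J$-torsion for all $i>0$.
\end{Lemma}

\begin{proof}
By flatness, $H_i(X-a;M)=\Tor^B_i(Q,R)$ for all $i$. Since $B$ is regular, $Q_\q$ has a finite minimal free resolution. Its tensor product $C_\bullet$ with $R_\p$ is a minimal complex with homology $\Tor^B_i(Q,R)_\p$.

Let $M$ be stable at $a$ and let $\p\not\supset J$. Then $H_1(X-a;M)_\p=0$ by Theorem \ref{main}, so the higher Koszul homology also vanishes at $\p$. Hence $C_\bullet$ is a minimal free resolution. By the Auslander--Buchsbaum formula its length is at most $\depth R_\p$.

Conversely, assume the inequalities. Let $\p$ be minimal in the union of the supports of the modules $\Tor^B_i(Q,R)$, $i>0$, and suppose that $\p\not\supset J$. Then $C_\bullet$ has length at most $\depth R_\p$, and its homology in positive degrees has finite length. Such a free complex is acyclic by \cite[Corollaire 1.9]{PS73}, a contradiction. So all these modules are $J$-torsion, and Theorem \ref{main} applies.
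\end{proof}

We use three facts about a generic $m\times n$ matrix $X$, $m\le n$.
\begin{enumerate}
\item[(a)] $B/I_t(X)$ is flat over $\Z$ and perfect of grade $(m-t+1)(n-t+1)$. This is due to Hochster and Eagon, see \cite[(5.18)]{BV88}.
\item[(b)] For a nonzero Noetherian ring $C$, the module $C[X]/I_m(X)^r$ is flat over $C$. It has a graded free resolution of length exactly $1+(n-m)\min\{r,m\}$ whose maps have entries in $\langle X\rangle$ \cite[Theorem 5.4]{ABW81}.
\item[(c)] If $\Delta$ is a $\rho\times\rho$ minor with $\rho<m$, then $B[1/\Delta]=C[X']$. Here $C$ is a Noetherian ring and $X'$ is a generic $(m-\rho)\times(n-\rho)$ matrix, and $I_{\rho+i}(X)$ extends to $I_i(X')$ for all $i\ge1$ \cite[(2.4)]{BV88}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{matrices}]
Part 1 follows from Lemma \ref{depth} and (a).

For part 2 put $Q=B/I_m(X)^r$, and let $\rho$ be the rank of $A$ modulo $\p$. If $\rho=m$, then $Q_\q=0$. If $\rho<m$, apply (c) to a $\rho\times\rho$ minor outside $\q$. The entries of $X'$ then lie in $\q B_\q$, so (b) gives
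\[
\pd_{B_\q}Q_\q=1+(n-m)\min\{r,m-\rho\}.
\]
We have $\p\supset I_j(A)$ iff $j\ge\rho+1$, and among these $j$ the bound in the theorem is largest for $j=\rho+1$. So Lemma \ref{depth} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
1. Let $Y=(Y_i)$ be one new variable for each maximal minor. Let $K_{A'}\subset R[Y]$ be the kernel of the surjection onto the Rees algebra $\bigoplus_rI'^r$ that sends $Y_i$ to the $i$-th minor of $A'$ in degree one. It suffices to prove that
\begin{equation}\label{rees}
\ini(K_{A'})=\ini(K_A)\subset\gr(R)[Y]\qquad\text{for $A'$ near $A$.}\tag{4.1}
\end{equation}

By definition, stability at $A$ implies stability at every $A'$ near $A$. So by Theorem \ref{matrices} all powers of $I'$ are stable. Regard $R$ as a $B$-algebra through $A'$. By Lemma \ref{depth}, the modules $\Tor^B_i(B/I_m(X)^r,R)$ with $i>0$ are $J$-torsion.

Let $\mathcal R=\bigoplus_rI_m(X)^r$ be the generic Rees algebra, a quotient of $B[Y]$. The surjection $\mathcal R\otimes_BR\to\bigoplus_rI'^r$ has kernel $\bigoplus_r\Tor^B_1(B/I_m(X)^r,R)$. Its target has no $J$-torsion, because $J$ contains a nonzerodivisor. Hence $R[Y]/K_{A'}$ is the quotient of $\mathcal R\otimes_BR$ by its $J$-torsion. Moreover, taking $A'=A$, we see that
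\[
H_1(X-A;\,R\otimes_\Z\mathcal R)=\bigoplus_r\Tor^B_2(B/I_m(X)^r,R)
\]
is $J$-torsion.

Now apply Theorem \ref{main} and Proposition \ref{torsion} to the local ring $\tilde R=R[Y]_{\langle\m,Y\rangle}$, the ideal $J\tilde R$ and the cyclic $\tilde R[X]$-module $\tilde R\otimes_{\Z[Y]}\mathcal R$. This gives \eqref{rees} after localization at $\langle\m,Y\rangle$. Both sides of \eqref{rees} are homogeneous in $Y$, so they are equal.

2. One implication is trivial. Assume that $I^m$ is stable. Let $\mu=(\mu_i)$ be the maximal minors of $A$, which are forms of degree $D$. Take $A'$ so near $A$ that \eqref{rees} holds and that its minors $\mu'$ are congruent to $\mu$ modulo $\m^{D+1}$. The products of $r$ of the $\mu_i$ generate $\ini(I^r)$, and they lie in $\ini(I'^r)$.

For the other inclusion we argue as in \cite[Lemma 2.5]{Tr26a}. Let $0\ne y\in I'^r$. Write $y=H(\mu')$, where $H\in\m^jR[Y]$ is homogeneous of degree $r$ in $Y$ and $j$ is as large as possible. Let $H^*$ be the part of $H$ of degree $j$ in the variables $x_i$.

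If $H^*(\mu)=0$, then $H^*\in\ini(K_A)=\ini(K_{A'})$. Subtracting a suitable element of $K_{A'}$ from $H$ would then increase $j$. Hence $H^*(\mu)\ne0$, and this element of $\ini(I^r)$ is the initial form of $y$.

3. This is Example \ref{counter}.
\end{proof}

\begin{Example}\label{counter}
Let $R=k[[x,y,z]]$, where $k$ has characteristic $\ne2$, and let $J=\m$. Put
\[
v=x+y^2,\qquad I=\langle x^2,\,v^2\rangle,\qquad I'=\langle x^2-z^N,\,v^2\rangle .
\]
Since $x^2,v^2$ is a regular sequence, every power of $I$ is stable by Theorem \ref{matrices}. We show that
\[
\ini(I'^r)\ne\ini(I^r)\qquad\text{whenever}\quad 3\le N\le 2r+2 .
\]
So the order of perturbation needed for the $r$-th power grows at least linearly with $r$.

Consider the expansion
\[
y^{4r+2}=(v-x)^{2r+1}=\sum_{j=0}^{2r+1}(-1)^j\binom{2r+1}{j}x^jv^{2r+1-j}.
\]
The $j$-th monomial is $(x^2)^{\lfloor j/2\rfloor}(v^2)^{r-\lfloor j/2\rfloor}$ times $x$ or $v$. Replacing each of these factors $x^2$ by $x^2-z^N$ gives an element
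\[
H=y^{4r+2}-z^NH_1+z^{2N}H_2-\cdots\ \in I'^r,
\]
where $H_i$ is a form of degree $2r+1-2i$ in $x$ and $v$. Since $\lfloor j/2\rfloor=(2j-1+(-1)^j)/4$, the part of $H_1$ of degree $2r-1$ is
\[
\sum_j(-1)^j\binom{2r+1}{j}\lfloor j/2\rfloor\;x^{2r-1}=2^{2r-1}x^{2r-1}.
\]
Thus $z^NH_1$ has order $N+2r-1$, which is less than $4r+2$. The terms with $i\ge2$ have order at least $2r+1+i(N-2)>N+2r-1$. Hence $x^{2r-1}z^N\in\ini(I'^r)$.

On the other hand, $I$ is extended from $k[[x,y]]$ and $I^r\subset\m^{2r}$. So $\ini(I^r)$ is generated by forms in $x,y$ of degree at least $2r$, and it does not contain $x^{2r-1}z^N$.
\end{Example}

\end{document}
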